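\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Spectral gaps and the structure of translational tilings]
{Spectral gaps of measures with unit masses and the structure of tilings of $\R^d$ by translates of a function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset\R^d$ be a set of bounded density. Suppose that the Fourier transform of its counting measure $\delta_\Lambda$ vanishes on balls of a fixed radius whose centers fill a set of positive upper density. We prove that $\delta_\Lambda$ is then annihilated by a product of difference operators, so that its spectrum lies in finitely many families of equidistant parallel hyperplanes. On the line the same holds for all sets of polynomial growth. As an application, we extend the structure theorem of Leptin--M\"uller and Kolountzakis--Lagarias to every dimension: a set $\Lambda\subset\R^d$ of bounded density admits a tiling by a nonzero compactly supported function if and only if $\delta_\Lambda$ is a finite sum of translation-bounded measures, each of which has a nonzero period.
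\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral gaps of measures with unit masses}

Let $\Lambda\subset\R^d$ be a nonempty locally finite set and let $\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$. We say that $\Lambda$ has \emph{bounded density} if
\begin{equation}\label{eq:bd}
	\sup_{x\in\R^d}\#\big(\Lambda\cap(x+[0,1]^d)\big)<\infty,
\end{equation}
and that it has \emph{tempered growth} if $\#(\Lambda\cap B(0,R))=O(R^s)$ for some $s>0$. In both cases $\delta_\Lambda$ is a tempered distribution. The \emph{spectrum} of a tempered distribution $\mu$ is the closed set $S=\supp\ft\mu$, and a \emph{spectral gap} is a ball disjoint from $S$. The Fourier transform is normalized by $\ft f(\xi)=\int f(x)e^{-2\pi i\la x,\xi\ra}\,dx$.

A basic problem about crystalline measures is to decide how small the spectrum of $\delta_\Lambda$ can be without forcing $\Lambda$ to be built from periodic pieces. The classical rigidity theorems are of two kinds. In the first kind, $\ft\delta_\Lambda$ is assumed to be a measure which is translation-bounded \cite{Mey70}, or positive and discrete \cite{Cor89}, or both $\Lambda$ and $S$ are assumed to be uniformly discrete \cite{LO15}. In the second kind a single spectral gap is enough, but $\Lambda$ has to be a subset of $\Z$ \cite{Hel10}, or a subset of $\R$ with only finitely many different distances between consecutive points \cite{IK13}, \cite{KL16}.

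Outside these two situations rigidity fails in several ways. Kargaev \cite{Kar82} found non-periodic perturbations of $\Z$ with a spectral gap. Kurasov and Sarnak \cite{KS20} found uniformly discrete sets with locally finite spectrum which are not finite unions of arithmetic progressions; for the description of such sets see \cite{OU20}, \cite{AK26}, \cite{Wei26}. Recently Tselishchev \cite{Tse26} exhibited a set of unbounded density, namely
\begin{equation}\label{eq:tse}
	\pm\Big\{\big(n_1+\tfrac12\big)+\big(n_2+\tfrac12\big)\sqrt2+\big(n_3+\tfrac12\big)\sqrt3:\ n_1,n_2,n_3=0,1,2,\ldots\Big\},
\end{equation}
whose spectrum is $\Z\cup\frac1{\sqrt2}\Z\cup\frac1{\sqrt3}\Z$.

Our first result is a rigidity theorem which assumes nothing about the local structure of $\Lambda$, and which allows the spectrum a priori to fill most of the space. It only requires that gaps of some fixed size occur with positive frequency. For a closed set $S$ and $r>0$ put
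\begin{equation}
	G_r(S)=\{\xi\in\R^d:\dist(\xi,S)>r\}.
\end{equation}
The upper Banach density of a measurable set $G\subset\R^d$ is
\begin{equation}
	D^*(G)=\limsup_{R\to\infty}\ \sup_{\xi\in\R^d}\frac{|G\cap B(\xi,R)|}{|B(\xi,R)|}.
\end{equation}
For $v\in\R^d$ let $T_v$ be the translation operator, so that $T_vf(x)=f(x+v)$ for functions and $T_v\mu(E)=\mu(E+v)$ for measures. Let $\Delta_v=T_v-I$.

\begin{thm}\label{thm:gaps}
Let $\mu=\sum_{\lambda\in\Lambda}c(\lambda)\delta_\lambda$ be a nonzero measure with bounded integer masses, for instance $\mu=\delta_\Lambda$, and let $S$ be its spectrum. Assume that either
\begin{itemize}
	\item[(A)] $\Lambda\subset\R^d$ has bounded density, or
	\item[(B)] $d=1$ and $\Lambda$ has tempered growth.
\end{itemize}
If $D^*(G_r(S))\ge\kappa>0$ for some $r>0$, then there are nonzero vectors $v_1,\ldots,v_N\in\R^d$ such that
\begin{equation}\label{eq:diff}
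	\Delta_{v_1}\cdots\Delta_{v_N}\mu=0.
\end{equation}
Consequently,
\begin{equation}\label{eq:planes}
	S\subset\bigcup_{j=1}^N\{\xi\in\R^d:\la v_j,\xi\ra\in\Z\}.
\end{equation}
In case \textup{(A)} the number $N$ is bounded in terms of $d$, $r$, $\kappa$ and $\sup_x|\mu|(x+[0,1]^d)$.
\end{thm}

\textbf{Remarks.} 1. The theorem is a dichotomy. Either the spectrum has the form \eqref{eq:planes}, or for every $r>0$ its $r$-neighborhood covers all of $\R^d$ except for a set of Banach density zero.

2. The set \eqref{eq:tse} satisfies \eqref{eq:diff} with $v_1=1$, $v_2=\sqrt2$, $v_3=\sqrt3$. Case (B) shows that the shape of its spectrum is forced: on the line, gaps of positive density confine the spectrum to finitely many arithmetic progressions.

3. The radius of the gaps has to be fixed. For the sets of Kurasov and Sarnak the complement of the spectrum is an open set of full measure, but \eqref{eq:diff} fails. The integrality of the masses cannot be dropped either, as one sees from measures on $\Z$ whose Fourier transform is a smooth periodic bump function. Finally, case (B) does not extend to $d\ge2$; see Section~\ref{sec:example}.

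\subsection{An application to translational tiling in all dimensions}

A function $f\in L^1(\R^d)$ is said to \emph{tile at level} $w\in\C$ with translation set $\Lambda$ if
\begin{equation}
	\sum_{\lambda\in\Lambda}f(x-\lambda)=w\quad\text{a.e.},
\end{equation}
with absolute convergence a.e.; see the survey \cite{KL21}. The fundamental result on the line is due to Leptin and M\"uller \cite{LM91} and to Kolountzakis and Lagarias \cite{KL96}: \emph{if a nonzero compactly supported $f\in L^1(\R)$ tiles with a set $\Lambda$ of bounded density, then $\Lambda$ is a finite disjoint union of arithmetic progressions.} The set \eqref{eq:tse} was introduced to show that bounded density is needed here.

The proof of this result is one-dimensional. It counts the zeros of $\ft f$ and then applies Cohen's idempotent theorem. For $d\ge2$ the zeros of $\ft f$ may fill a hypersurface, and $\ft\delta_\Lambda$ need not be a measure. The conclusion also has to change, since the rows in a tiling of the plane by unit squares can be shifted independently of each other.

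Structure theorems in higher dimensions have been obtained for special tiles, such as polygons \cite{Kol00}, \cite{DGGM26} and three-dimensional convex polytopes \cite{GKRS13}. They are also known for tilings of $\Z^d$ \cite{KSz20}, \cite{Bha20}, \cite{GT21}, and for subsets of $\R^d$ which are assumed to be annihilated by a finitely supported measure \cite{HK25}. We do not know of a published result that covers an arbitrary compactly supported function and arbitrary real translations in any dimension $d\ge2$. Theorem~\ref{thm:gaps} gives a characterization in this generality. Recall that a measure $\nu$ is \emph{translation-bounded} if $\sup_x|\nu|(x+[0,1]^d)<\infty$.

\begin{thm}\label{thm:tiling}
For a set $\Lambda\subset\R^d$ of bounded density the following conditions are equivalent.
\begin{itemize}
	\item[(a)] Some nonzero compactly supported $f\in L^1(\R^d)$ tiles at some level with translation set $\Lambda$.
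	\item[(b)] There are nonzero vectors $v_1,\ldots,v_N$ with $\Delta_{v_1}\cdots\Delta_{v_N}\delta_\Lambda=0$.
	\item[(c)] We have $\delta_\Lambda=\mu_1+\dots+\mu_N$, where each $\mu_j$ is a purely atomic translation-bounded signed measure with a nonzero period $v_j$.
\end{itemize}
If they hold, then $\Lambda$ is covered by $N$ sets of bounded density, each of which has a nonzero period. The number $N$ can be bounded in terms of $d$, the diameter of $\supp f$ and the supremum in \eqref{eq:bd}.
\end{thm}

If $f\ge0$, then bounded density is automatic, as one sees by integrating the tiling identity over balls of a fixed large radius. Thus Theorem~\ref{thm:tiling} applies to every translational tiling and every multiple tiling of $\R^d$ by a bounded measurable set.

Theorem~\ref{thm:gaps} also applies to functions with unbounded support. A Schwartz function can tile the line with a set of bounded density which is not a finite union of progressions \cite{KL16}. A function of bounded variation which has a jump cannot.

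\begin{thm}\label{thm:jump}
Let $f\in L^1(\R)$, and suppose that for some $m\ge1$ the distributional derivative $f^{(m)}$ is a finite measure with at least one atom. If $f$ tiles at some level with a set $\Lambda$ of bounded density, then $\Lambda$ is a finite disjoint union of arithmetic progressions.
\end{thm}

\textbf{Remarks.} 1. In (c) one cannot ask for $d$ independent periods, because of the shifted rows of squares. Nor can one ask for the $\mu_j$ to be counting measures of sets: Greenfeld and Tao \cite{GT21} constructed a multiple tiling of $\Z^2$ which is not a finite disjoint union of sets having a period.

2. The question of whether compact support can be replaced by support of finite measure in the theorem on the line (see \cite{KL21}, \cite{Tse26}) is not settled here.

\subsection{Origin of the ideas}

The main step is Proposition~\ref{prop:main}, which produces a finitely supported measure annihilating $\mu$. It plays a spectral gap against the integrality of a determinant. This idea goes back to the P\'olya--Carlson theorem \cite{Car21}; related uses of integrality appear in \cite{BSW18} for stationary processes on $\Z$ and in \cite{Luc94} for small eigenvalues of integer matrices. Counting dimensions on a F\o lner set in order to find a finitely supported solution is familiar from group rings of amenable groups, see e.g.\ \cite{Ele03}.

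The difficulty in our setting is that $\Lambda$ may generate a group of infinite rank, so that no single F\o lner set is adapted to all parts of $\Lambda$. We overcome this by taking the generators from the set of gaps instead of from $\Lambda$. The final passage from an annihilator to \eqref{eq:diff} is known: it rests on Tijdeman's dilation argument \cite{Tij95} and is due to Kari and Szabados \cite{KSz20}, see also \cite{HK25}.

Section~\ref{sec:gaps} contains the proof of Theorem~\ref{thm:gaps}, and Section~\ref{sec:tiling} contains the applications.

\section{Construction of an annihilator: the proof of Theorem~\ref{thm:gaps}}\label{sec:gaps}

\subsection{}

For a finitely supported function $u$ on $\R^d$ we write
\begin{equation}
	\ft u(\xi)=\sum_xu(x)e^{-2\pi i\la x,\xi\ra},\qquad \|u\|_1=\sum_x|u(x)|,\qquad\|u\|_2^2=\sum_x|u(x)|^2.
\end{equation}
Let $Q_L=[-L,L]^d$. Fix a smooth function $\varphi$ supported in $Q_1$ such that $0\le\varphi\le1$ and $\int\varphi^2\ge\frac12|Q_1|$, and put $\varphi_L(x)=\varphi(x/L)$.

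\begin{prop}\label{prop:main}
Let $G\subset\R^d$ be a measurable set with $D^*(G)\ge\kappa>0$. Let $L>0$, let $n\ge2$ be an integer, and put $\eps=n^{-6/\kappa}$. Denote by $\mathcal U$ the family of all finitely supported functions $u:Q_L\to\Z$ such that
\begin{equation}\label{eq:family}
	\|u\|_1\le n\qquad\text{and}\qquad\sup_{\xi\in G}|\ft{\varphi_Lu}(\xi)|\le\eps .
\end{equation}
Then there is a nonzero finitely supported function $P:Q_L\to\Z$ such that
\begin{equation}\label{eq:orth}
	\sum_xP(x)u(x)=0\qquad\text{for all }u\in\mathcal U.
\end{equation}
The number of points in the support of $P$ is bounded in terms of $n$ and $\kappa$.
\end{prop}

Here functions on $Q_L$ are extended by zero. The proof occupies the next four subsections.

\subsection{A quadratic form associated with the gaps}

Choose balls $B_j$ with radii tending to infinity such that $|G\cap B_j|/|B_j|\to D^*(G)$. In this subsection all limits are taken along a fixed free ultrafilter, so that every bounded sequence has a limit. Put
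\begin{equation}
	k(x)=\lim_j\frac1{|B_j|}\int_{G\cap B_j}e^{-2\pi i\la x,\xi\ra}\,d\xi,\qquad x\in\R^d.
\end{equation}
Then $k(0)\ge\kappa$ and $k(-x)=\overline{k(x)}$. For a real finitely supported function $u$ define
\begin{equation}\label{eq:qdef}
	q(u)=\lim_j\frac1{|B_j|}\int_{G\cap B_j}|\ft u(\xi)|^2\,d\xi=\sum_{x,x'}u(x)u(x')\operatorname{Re}k(x-x').
\end{equation}
The mean value of a nonconstant exponential over $B_j$ tends to zero. Hence, for any finitely supported complex $u$, the mean value of $|\ft u|^2$ over the whole ball $B_j$ tends to $\|u\|_2^2$. In particular,
\begin{equation}\label{eq:qbound}
	0\le q(u)\le\|u\|_2^2.
\end{equation}
For the same reason, the Cauchy--Schwarz inequality gives
\begin{equation}
	\Big|\sum_xu(x)k(x)\Big|\le\lim_j\frac1{|B_j|}\int_{B_j}|\ft u(\xi)|\,d\xi\le\|u\|_2.
\end{equation}
Taking for $u$ the restrictions of $\overline k$ to finite sets, we obtain
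\begin{equation}\label{eq:bessel}
	\sum_{x\in\R^d}|k(x)|^2\le1.
\end{equation}

\subsection{Splitting into clusters}

Consider the symmetric set
\begin{equation}
	H=\{0\}\cup\{x\in\R^d:|k(x)|>\eps^2/n^2\}.
\end{equation}
By \eqref{eq:bessel} it has at most $1+n^4\eps^{-4}$ elements. Let $H_j$ be the set of sums of $j$ elements of $H$, with $H_0=\{0\}$. These sets increase with $j$.

Let $u\in\mathcal U$. Join two points of the support of $u$ by an edge if their difference belongs to $H$. Let $u^{(1)},\ldots,u^{(l)}$ be the restrictions of $u$ to the connected components of this graph. We call these functions \emph{clusters}. If $x$ and $x'$ lie in different components, then $|k(x-x')|\le\eps^2/n^2$. Therefore \eqref{eq:qdef} and \eqref{eq:family} give
\begin{equation}
	\sum_{i=1}^lq(\varphi_Lu^{(i)})\le q(\varphi_Lu)+\frac{\eps^2}{n^2}\|u\|_1^2\le2\eps^2.
\end{equation}
All terms on the left are nonnegative. Also, a component has at most $n$ points. Thus every cluster $a$, of every $u\in\mathcal U$, is an integer-valued function on $Q_L$ with
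\begin{equation}\label{eq:cluster}
	\|a\|_2\le n,\qquad q(\varphi_La)\le2\eps^2,\qquad\supp a-\supp a\subset H_n.
\end{equation}
Since each $u\in\mathcal U$ is the sum of its clusters, it suffices to find $P$ orthogonal to all clusters.

\subsection{Choice of a finite set}

We have $\#H_j\le(j+1)^{\#H}$, so the sequence $\#H_0,\#H_n,\#H_{2n},\ldots$ cannot grow exponentially. Hence there is $j$, bounded in terms of $n$ and $\kappa$, such that
\begin{equation}
	\#(H_{j+n}\setminus H_j)\le\frac\kappa8\,\#H_{j+n}.
\end{equation}
For $t\in\R^d$ put
\begin{equation}
	X_t=(t+H_{j+n})\cap Q_L,\qquad Y_t=X_t\setminus(t+H_j).
\end{equation}
With $J=|Q_L|\cdot\#H_{j+n}$ we have
\begin{equation}
	\int_{\R^d}\#X_t\,dt=J,\qquad\int_{\R^d}\#Y_t\,dt\le\frac\kappa8J,\qquad\int_{\R^d}\sum_{x\in X_t}\varphi_L(x)^2\,dt\ge\frac12J.
\end{equation}
As $\frac\kappa2>\frac\kappa4+\frac\kappa8$, we can fix $t$ so that the sets $X=X_t$ and $Y=Y_t$ satisfy
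\begin{equation}\label{eq:choice}
	\kappa\sum_{x\in X}\varphi_L(x)^2>\frac\kappa4\,\#X+\#Y.
\end{equation}
In particular, $X$ is nonempty.

If the support of a cluster contains a point $x\in X\setminus Y$, then by \eqref{eq:cluster} it is contained in $(x+H_n)\cap Q_L$, which is a subset of $X$. So we only need a nonzero $P:X\to\Z$ which vanishes on $Y$ and is orthogonal to the clusters supported in $X$. Indeed, the supports of all other clusters are disjoint from the support of such a $P$.

\subsection{A determinant estimate}

Let $V\subset\R^X$ be the linear span of the clusters supported in $X$. We claim that
\begin{equation}\label{eq:codim}
	\dim V^\perp>\#Y.
\end{equation}
Consider the real symmetric matrix
\begin{equation}
	K=\big(\varphi_L(x)\varphi_L(x')\operatorname{Re}k(x-x')\big)_{x,x'\in X}.
\end{equation}
For $a\in\R^X$ we have $\la Ka,a\ra=q(\varphi_La)$. Hence \eqref{eq:qbound} and \eqref{eq:choice} imply that
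\begin{equation}\label{eq:K}
	0\le K\le I,\qquad\tr K>\frac\kappa4\,\#X+\#Y.
\end{equation}
Let $K_V$ be the compression of $K$ to $V$, that is, the symmetric operator on $V$ with the same quadratic form as $K$. We will show that
\begin{equation}\label{eq:trace}
	\tr K_V\le\frac\kappa4\,\#X.
\end{equation}

We may assume that $V\ne\{0\}$. Choose a basis $a_1,\ldots,a_m$ of $V$ consisting of clusters. Its Gram determinant is a positive integer, and therefore
\begin{equation}
\begin{split}
	\det(I+\eps^{-2}K_V)&\le\det(I+\eps^{-2}K_V)\cdot\det\big(\la a_i,a_l\ra\big)_{i,l}\\
	&=\det\big(\la(I+\eps^{-2}K)a_i,a_l\ra\big)_{i,l}.
\end{split}
\end{equation}
The last matrix is positive definite, and by \eqref{eq:cluster} its diagonal entries do not exceed $n^2+2\le n^3$. By Hadamard's inequality,
\begin{equation}\label{eq:upper}
	\det(I+\eps^{-2}K_V)\le n^{3m}\le n^{3\#X}.
\end{equation}
On the other hand, every eigenvalue $\tau$ of $K_V$ lies in $[0,1]$. For such $\tau$ Bernoulli's inequality gives $1+\eps^{-2}\tau\ge(1+\eps^{-2})^\tau\ge\eps^{-2\tau}$. Thus
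\begin{equation}\label{eq:lower}
	\det(I+\eps^{-2}K_V)\ge\eps^{-2\tr K_V}=n^{(12/\kappa)\tr K_V}.
\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower} we get \eqref{eq:trace}.

Since $K\le I$, we have $\tr K\le\tr K_V+\dim V^\perp$. Together with \eqref{eq:K} and \eqref{eq:trace}, this proves \eqref{eq:codim}. It follows that some nonzero $P\in V^\perp$ vanishes on $Y$. These conditions on $P$ form a homogeneous linear system with integer coefficients, so $P$ can be chosen integer-valued. Its support has at most $\#H_{j+n}$ points. Proposition~\ref{prop:main} is proved.

\subsection{From spectral gaps to an annihilator}

Now let $\mu$ be as in Theorem~\ref{thm:gaps} and let $G=G_r(S)$. We regard $c$ as a bounded integer-valued function on $\R^d$ which vanishes outside $\Lambda$. For a finitely supported $P$ write $P(T)=\sum_xP(x)T_x$. In this subsection we find a nonzero finitely supported integer-valued $P$ such that
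\begin{equation}\label{eq:ann}
	P(T)c(y)=\sum_xP(x)c(x+y)=0\qquad\text{for all }y\in\R^d.
\end{equation}
We will apply Proposition~\ref{prop:main} to the functions $u_y=(T_yc)\cdot\mathbf 1_{Q_L}$.

Fix a Schwartz function $\psi$ such that $\ft\psi=1$ on $B(0,r/2)$ and $\supp\ft\psi\subset B(0,r)$. Put $g_L=\varphi_L-\varphi_L*\psi$. Then
\begin{equation}
	\ft g_L(\zeta)=L^d\,\ft\varphi(L\zeta)\big(1-\ft\psi(\zeta)\big).
\end{equation}
This function vanishes for $|\zeta|\le r/2$, so each of its derivatives tends to zero in $L^1(\R^d)$ faster than any power of $L$. Hence for every $M$
\begin{equation}
	|g_L(x)|\le C_ML^{-M}(1+|x|)^{-M},\qquad x\in\R^d,\ L\ge1,
\end{equation}
where $C_M$ depends only on $M$, $d$ and $r$.

Let $\xi\in G$ and $y\in\R^d$. The function $x\mapsto(\varphi_L*\psi)(x-y)e^{-2\pi i\la x-y,\xi\ra}$ is the Fourier transform of a smooth function supported in $B(\xi,r)$. This ball is disjoint from $S$, so the integral of the function against $\mu$ is zero. Consequently,
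\begin{equation}\label{eq:small}
\begin{split}
	|\ft{\varphi_Lu_y}(\xi)|&=\Big|\sum_{\lambda\in\Lambda}c(\lambda)g_L(\lambda-y)e^{-2\pi i\la\lambda-y,\xi\ra}\Big|\\
	&\le C_ML^{-M}\sum_{\lambda\in\Lambda}\frac{|c(\lambda)|}{(1+|\lambda-y|)^M}.
\end{split}
\end{equation}

\emph{Case} (A). Here $\|u_y\|_1\le n$ for all $y$, with an integer $n=O(L^d)$, $n\ge2$. Take $M>6d/\kappa$. Then $M>d$, so the last sum in \eqref{eq:small} is bounded uniformly in $y$. For large $L$ the right-hand side of \eqref{eq:small} is therefore less than $n^{-6/\kappa}$. Thus all the functions $u_y$ belong to $\mathcal U$, and \eqref{eq:orth} is exactly \eqref{eq:ann}. The numbers $L$ and $n$, and hence the bound for $\#\supp P$, depend only on the quantities listed in Theorem~\ref{thm:gaps}.

\emph{Case} (B). Let $\#(\Lambda\cap[-R,R])=O(R^s)$ and take $M>6s/\kappa$. For $|y|\le4L$ both $\|u_y\|_1$ and the last sum in \eqref{eq:small} are $O(L^s)$. So the same argument, with $n=O(L^s)$, gives the following. There is $L_0$ such that for every $L\ge L_0$ some nonzero finitely supported $P_L:[-L,L]\to\Z$ satisfies
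\begin{equation}\label{eq:local}
	P_L(T)c=0\quad\text{on }[-4L,4L].
\end{equation}

We claim that $h=P_{L_0}(T)c$ vanishes identically. Suppose that it does not. Its support is locally finite, so it contains a point $z$ of least absolute value, and $|z|>4L_0$ by \eqref{eq:local}. Assume that $z>0$, the other case being symmetric, and take $L=z/2>L_0$. Translations commute, so by \eqref{eq:local}
\begin{equation}
	P_L(T)h=P_{L_0}(T)P_L(T)c=0\quad\text{on }[-3L,3L].
\end{equation}
Let $x^*$ be the largest point of the support of $P_L$. Evaluating the last identity at $z-x^*\in[L,3L]$ we get
\begin{equation}
	\sum_xP_L(x)\,h(z-x^*+x)=0.
\end{equation}
If $x\in\supp P_L$ and $x\ne x^*$, then $z-x^*+x\in[0,z)$, and $h$ vanishes on this interval. Hence $P_L(x^*)h(z)=0$, a contradiction. So \eqref{eq:ann} holds with $P=P_{L_0}$.

\subsection{From an annihilator to difference operators}

It remains to deduce \eqref{eq:diff} from \eqref{eq:ann}. As mentioned above, this implication is known \cite{KSz20}; we include a short proof.

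For a positive integer $m$ put $A_m=\sum_xP(x)T_{mx}$, and let $b=\|P\|_1\sup|c|$. Then $A_1c=0$, and $|A_mc|\le b$ for all $m$. Suppose that $A_mc=0$ and that $p>b$ is a prime. By the multinomial formula and Fermat's little theorem, $A_m^p-A_{mp}$ is a combination of translations whose coefficients are integers divisible by $p$. So all values of $A_{mp}c$ are divisible by $p$, and the bound $|A_{mp}c|<p$ forces $A_{mp}c=0$.

By induction, $A_mc=0$ whenever all prime factors of $m$ exceed $b$. This applies to $m=1+j\ell$, where $\ell=b!$ and $j\ge0$. If $\supp P=\{x_0,\ldots,x_N\}$, we obtain
\begin{equation}\label{eq:dil}
	\sum_{i=0}^NP(x_i)\,T_{x_i}(T_{\ell x_i})^j\,c=0,\qquad j=0,1,2,\ldots
\end{equation}
Here $N\ge1$, because $c\ne0$. Write $\prod_{i=1}^N(z-T_{\ell x_i})=\sum_{j=0}^NR_jz^j$, where the $R_j$ are combinations of translations. Apply $R_j$ to the $j$th identity in \eqref{eq:dil} and sum over $j$. All terms with $i\ge1$ disappear, and we are left with
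\begin{equation}
	P(x_0)\,T_{x_0}\prod_{i=1}^N(T_{\ell x_0}-T_{\ell x_i})\,c=0.
\end{equation}
Translations are invertible, so this is \eqref{eq:diff} with $v_i=\ell(x_i-x_0)\ne0$ and $N=\#\supp P-1$.

Finally, the Fourier transform of \eqref{eq:diff} is $\prod_{j=1}^N(e^{2\pi i\la v_j,\xi\ra}-1)\cdot\ft\mu=0$, which implies \eqref{eq:planes}. Theorem~\ref{thm:gaps} is proved.

\section{Applications to translational tiling: the proofs of Theorems~\ref{thm:tiling} and~\ref{thm:jump}}\label{sec:tiling}

\subsection{Real zeros of the Fourier transform}

We first show that a compactly supported tile provides the gaps required by Theorem~\ref{thm:gaps}.

\begin{lem}\label{lem:zeros}
Let $f\in L^1(\R^d)$ be nonzero and supported in a ball of radius $\rho$, and let $Z=\{\xi\in\R^d:\ft f(\xi)=0\}$. Then $D^*(G_r(Z))\ge\frac14$ for some $r>0$ depending only on $d$ and $\rho$.
\end{lem}

We use two known facts. Let $g$ be a nonzero real polynomial on $\R^d$ of degree at most $m$, and let $B$ be a ball of radius $R$. The Remez inequality of Brudnyi and Ganzburg \cite{BG73} states that
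\begin{equation}\label{eq:remez}
	\sup_B|g|\le\Big(\frac{4d\,|B|}{|E|}\Big)^m\sup_E|g|
\end{equation}
for every set $E\subset B$ of positive measure. Wongkew's theorem \cite{Won93} gives
\begin{equation}\label{eq:wongkew}
	\big|\{\xi\in B:\dist(\xi,\{g=0\})\le r\}\big|\le C_d\,m\,r\,R^{d-1},\qquad r>0,
\end{equation}
where $C_d$ depends only on $d$.

\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
Translating $f$, modulating it and multiplying it by a constant, we may assume that $\supp f\subset B(0,\rho)$ and $\ft f(0)=1$. These operations only translate $Z$. The function $\ft f$ is entire, and $|\ft f(z)|\le Ce^{\sigma|z|}$ on $\C^d$, where $\sigma=2\pi\rho$ and $C=\int|f|$.

Let $R$ be large, let $B=B(0,R)$, and let $p$ be the Taylor polynomial of $\ft f$ at the origin of degree $m=\lceil24d\sigma R\rceil$. For $\xi\in B$, Cauchy's estimates for the function $\zeta\mapsto\ft f(\zeta\xi)$ on the circle $|\zeta|=24d$ give
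\begin{equation}
	|\ft f(\xi)-p(\xi)|\le Ce^{24d\sigma R}\sum_{j>m}(24d)^{-j}\le C\Big(\frac e{24d}\Big)^m=:\eta.
\end{equation}
Thus $Z\cap B$ is contained in $E=\{\xi\in B:|p(\xi)|\le\eta\}$.

For large $R$ we have $(8d)^m\eta=C(e/3)^m<1$. It follows that $|E|<|B|/2$. Indeed, otherwise \eqref{eq:remez}, applied to the real polynomial $|p|^2$, would give $1=|p(0)|^2\le(8d)^{2m}\eta^2<1$.

The polynomial $g=|p|^2-\eta^2$ has degree at most $2m$ and $g(0)>0$. Suppose that $\xi\in B(0,R-r)\setminus E$ and $\dist(\xi,Z)\le r$. Then $g(\xi)>0$, while $g\le0$ at a nearest point of $Z$. Hence $\dist(\xi,\{g=0\})\le r$. By \eqref{eq:wongkew},
\begin{equation}
	|B\setminus G_r(Z)|\le\frac12|B|+2C_d\,m\,r\,R^{d-1}+|B\setminus B(0,R-r)|.
\end{equation}
Since $m\le25d\sigma R$ for large $R$, we can choose $r$, depending only on $d$ and $\rho$, so that the second term is at most $|B|/4$. The third term is $o(|B|)$ as $R\to\infty$, and the lemma follows.
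\end{proof}

\subsection{Compactly supported functions}

We now prove Theorem~\ref{thm:tiling}.

(a)$\Rightarrow$(b). The tiling condition says that $f*\delta_\Lambda=w$. As $f$ has compact support, we may take Fourier transforms and get $\ft f\cdot\ft\delta_\Lambda=w\delta_0$. So the spectrum $S$ of $\delta_\Lambda$ is contained in $Z\cup\{0\}$, where $Z$ is the real zero set of $\ft f$. Adding the origin to $Z$ changes $G_r(Z)$ only by a bounded set. Hence $D^*(G_r(S))\ge\frac14$ by Lemma~\ref{lem:zeros}, and Theorem~\ref{thm:gaps} gives (b) together with the bound on $N$.

(b)$\Rightarrow$(c). We show by induction on $N$ that any translation-bounded signed measure $\mu$ satisfying \eqref{eq:diff} is a sum of translation-bounded signed measures $\mu_j$ with $\Delta_{v_j}\mu_j=0$, $1\le j\le N$. For $N=1$ there is nothing to prove. For $N>1$ consider the averages
\begin{equation}
	\frac1m\sum_{i=0}^{m-1}T_{iv_N}\mu,\qquad m=1,2,\ldots
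\end{equation}
They are uniformly translation-bounded, so a subsequence converges vaguely to a translation-bounded measure $\mu_N$, and $\Delta_{v_N}\mu_N=0$. By \eqref{eq:diff} the measure $\Delta_{v_1}\cdots\Delta_{v_{N-1}}\mu$ has period $v_N$, so it is not changed by this averaging. Therefore
\begin{equation}
	\Delta_{v_1}\cdots\Delta_{v_{N-1}}(\mu-\mu_N)=0,
\end{equation}
and the induction hypothesis applies to $\mu-\mu_N$. When $\mu=\delta_\Lambda$, we can replace every $\mu_j$ by its atomic part. This preserves the periods and the sum.

(c)$\Rightarrow$(a). Take a nonzero smooth compactly supported function $g$ and put $f=\Delta_{v_1}\cdots\Delta_{v_N}g$. Then $f$ has compact support, and $f\ne0$ because $\ft f$ is a product of nonzero entire functions. Moreover,
\begin{equation}
	f*\delta_\Lambda=\sum_{j=1}^Ng*(\Delta_{v_1}\cdots\Delta_{v_N}\mu_j)=0.
\end{equation}

Finally, assume (c) and put $\Lambda_j=\{x:|\mu_j(\{x\})|\ge1/N\}$. This set has period $v_j$, and it has bounded density because $\mu_j$ is translation-bounded. For $\lambda\in\Lambda$ we have $\sum_j\mu_j(\{\lambda\})=1$. Hence $\Lambda\subset\Lambda_1\cup\dots\cup\Lambda_N$, and Theorem~\ref{thm:tiling} is proved.

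\subsection{Functions with a jump}

Next we prove Theorem~\ref{thm:jump}. By \cite[Theorem 4.1]{KL16}, if any $f\in L^1(\R)$ tiles with a set $\Lambda$ of bounded density, then the spectrum $S$ of $\delta_\Lambda$ is contained in $\{\ft f=0\}\cup\{0\}$. Let $\nu=f^{(m)}$. Then $\ft\nu(\xi)=(2\pi i\xi)^m\ft f(\xi)$ vanishes on $S$.

By Wiener's theorem on atoms,
\begin{equation}
	\lim_{R\to\infty}\frac1{2R}\int_{-R}^R|\ft\nu(\xi)|^2\,d\xi=\sum_x|\nu(\{x\})|^2>0.
\end{equation}
Since $\ft\nu$ is bounded, the set $\{|\ft\nu|\ge\eta\}$ has positive upper density for some $\eta>0$. Since $\ft\nu$ is uniformly continuous, this set is contained in $G_r(S)$ for some $r>0$.

By Theorem~\ref{thm:gaps}, the set $\Lambda$ satisfies condition (b) of Theorem~\ref{thm:tiling}. It therefore admits a tiling by a nonzero compactly supported function, and the theorem of \cite{LM91}, \cite{KL96} quoted in the introduction completes the proof.

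\subsection{Unbounded density in the plane}\label{sec:example}

We finish by showing that in the plane tempered growth is not enough, either in Theorem~\ref{thm:gaps} or in Theorem~\ref{thm:tiling}. Choose pairwise incommensurable numbers $\alpha_j\in(2^{-j-1},2^{-j})$, $j\ge1$, and put
\begin{equation}
	\Lambda=\bigcup_{j\ge1}\big(\alpha_j\Z\times\{2^j\}\big).
\end{equation}
This set has $O(R^2)$ points in $B(0,R)$. Let $g$ be the infinite convolution of the functions $\alpha_j^{-1}\mathbf 1_{[0,\alpha_j]}$. It is smooth, it is supported in $[0,1]$, and it tiles the line with each of the progressions $\alpha_j\Z$. Hence $f(x_1,x_2)=g'(x_1)g(x_2)$ tiles the plane at level zero with $\Lambda$. By Lemma~\ref{lem:zeros}, the spectrum of $\delta_\Lambda$ satisfies the gap condition of Theorem~\ref{thm:gaps}.

Suppose that $\Delta_{v_1}\cdots\Delta_{v_N}\delta_\Lambda=0$ with nonzero $v_i$. The distances between the rows of $\Lambda$ tend to infinity, so for all large $j$ this operator annihilates the $j$th row separately. Then $\prod_i(e^{2\pi i\la v_i,\xi\ra}-1)$ vanishes on the line $\xi_1=1/\alpha_j$. By analyticity one of the factors vanishes on this line, which means that $v_i\in\alpha_j\Z\times\{0\}$ for some $i$. A given $v_i$ can satisfy this for at most one $j$, and we have a contradiction.

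For $d>2$ the same argument applies to the set $\Lambda\times\{0\}\subset\R^d$ and the function $g'(x_1)g(x_2)\cdots g(x_d)$.

\end{document}
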